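\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Kp}{K^{\perp}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title[Local central limit theorem for the Robinson--Schensted algorithm]{Local central limit theorem for the number of steps in the Robinson--Schensted algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

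\begin{document}

\begin{abstract}
Let $W_n$ be the number of bumping steps that the Robinson--Schensted algorithm makes on a uniformly random permutation of length $n$. In 2005, Romik predicted that $W_n$ is asymptotically normal. Fulman recently confirmed this, without a rate of convergence. We prove the local form of Romik's prediction. For an explicit sequence $\mu_n$ and an explicit constant $\sigma$,
\[
\sup_{w\in\Z}\left|\sigma n\cdot\PP(W_n=w)-\frac{1}{\sqrt{2\pi}}e^{-(w-\mu_n)^2/(2\sigma^2n^2)}\right|\le n^{-1/2+o(1)}.
\]
The same rate holds in the $\ell_1$-distance. Both statements are special cases of a joint local version of Kerov's central limit theorem, which applies to the moments of all orders of a Plancherel random Young diagram.
\end{abstract}

\maketitle

\section{Introduction}

The Robinson--Schensted algorithm inserts the entries of a permutation one at a time into a Young tableau, and each insertion bumps a chain of earlier entries into later rows. Let $W_n$ be the total number of bumps for a uniformly random permutation of length $n$. We identify a partition $\lambda$ with its set of boxes $(a,b)$, where the row $a$ and the column $b$ are numbered from $0$. An insertion that ends in row $a$ makes $a$ bumps, and so
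\[
W_n=\sum_{(a,b)\in\lambda}a,
\]
where $\lambda$ is the shape of the final tableau. This shape is distributed according to the Plancherel measure $\PP_n(\lambda)=(\dim\lambda)^2/n!$ on partitions of $n$.

The asymptotic study of this measure began in the 1970s, when Logan and Shepp~\cite{LS} and Vershik and Kerov~\cite{VK} found the limit shape of $\lambda$. Kerov~\cite{Kerov} later proved that the fluctuations around it, tested against polynomials, are Gaussian (see Ivanov and Olshanski~\cite{IO}). In 2005, Romik~\cite{Romik} showed that the mean of $W_n$ is asymptotic to $\frac{128}{27\pi^2}n^{3/2}$, and predicted that $W_n$ is asymptotically normal. Set
\[
\mu_n:=\frac{128}{27\pi^2}n^{3/2}-\frac n2
\qquad\text{and}\qquad
\sigma^2:=\frac18+\frac{1701\zeta(3)-1966}{324\pi^4}=0.12749\ldots.
\]
An expansion of Schachinger~\cite[Theorem 2.1]{Sch} gives the finer estimate
\begin{equation}\label{eq:sch}
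\E_n(W_n)=\mu_n+\Big(\frac1{2\pi^2}+o(1)\Big)\sqrt n\log n .
\end{equation}
Very recently, Fulman~\cite{Fulman26} proved Romik's conjecture by showing that $(W_n-\mu_n)/(\sigma n)$ converges in distribution to a standard normal random variable.

Fulman's theorem concerns intervals whose length is of order $n$, and it comes with no error bound. It leaves open the local question of how many permutations need \emph{exactly} $w$ steps. To our knowledge, even the order of magnitude of $\max_w\PP_n(W_n=w)$ was unknown. Our first theorem answers this question. We write $\cN$ for the standard normal density.

\begin{theorem}\label{thm:rsk}
We have
\[
\sup_{w\in\Z}\left|\sigma n\cdot\PP_n(W_n=w)-\cN\Big(\frac{w-\mu_n}{\sigma n}\Big)\right|=O\big(n^{-1/2}(\log n)^{12}\big).
\]
\end{theorem}

With the centring $\mu_n$, the exponent $1/2$ cannot be improved (Remark~\ref{rem:sharp}). We deduce Theorem~\ref{thm:rsk} from a joint local limit theorem for the statistics
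\[
X_P:=\sum_{(a,b)\in\lambda}P(a,b),
\]
where $P$ is a polynomial. Let $P_1,\dots,P_k$ be polynomials that take integer values on $\Z^2$. Suppose that $P_l$ has degree $d_l\ge1$, and let $Q_l$ be its homogeneous part of that degree. We call the family \emph{admissible} if
\begin{enumerate}[(i)]
\item $Q_1,\dots,Q_k$ are linearly independent over $\R$, and
\item for every prime $p$, the functions $1,P_1,\dots,P_k$ on $\Z^2$ are linearly independent modulo $p$.
\end{enumerate}
Condition (i) makes the Gaussian limit non-degenerate. Condition (ii) is necessary, since otherwise the $X_{P_l}$ satisfy a congruence. Any finite family of distinct non-constant products $\binom ar\binom bs$ is admissible. So is the single polynomial $P=a+b+1$, for which $X_P$ is the sum of the hook lengths of $\lambda$.

To describe the limit, let
\[
H(s):=\frac1\pi\int_0^\pi(2\cos\theta-s)_+\,d\theta
\qquad\text{and}\qquad
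\gamma(s):=\big(H(s),H(s)+s\big).
\]
The limit shape is the region $\Lambda:=\{(u,v)\in[0,\infty)^2:u<H(v-u)\}$. It has area $1$, and its curved boundary is $\gamma([-2,2])$. For polynomials $P$ and $Q$, define
\[
\mu_P:=\iint_{\sqrt n\Lambda}P\big(u-\tfrac12,v-\tfrac12\big)\,du\,dv,
\qquad
\beta_r(Q):=\frac2\pi\int_0^\pi Q\big(\gamma(2\cos\theta)\big)\sin\theta\sin r\theta\,d\theta .
\]
Let $\cN_\Gamma$ be the centred Gaussian density on $\R^k$ with covariance matrix
\[
\Gamma_{jl}:=\sum_{r\ge2}\frac{\beta_r(Q_j)\beta_r(Q_l)}{r}.
\]
Finally, write $X=(X_{P_1},\dots,X_{P_k})$ and $\Pi_n=\prod_{l=1}^kn^{(d_l+1)/2}$, and for $y\in\Z^k$ define $y^*\in\R^k$ by $y^*_l=(y_l-\mu_{P_l})/n^{(d_l+1)/2}$.

\begin{theorem}\label{thm:joint}
For every fixed admissible family $P_1,\dots,P_k$, the matrix $\Gamma$ is positive definite and
\[
\sup_{y\in\Z^k}\big|\Pi_n\cdot\PP_n(X=y)-\cN_\Gamma(y^*)\big|=O\big(n^{-1/2}(\log n)^{2k+10}\big).
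\]
\end{theorem}

The error is small enough to be summed over all relevant $y$.

\begin{theorem}\label{thm:l1}
For every fixed admissible family $P_1,\dots,P_k$, we have
\[
\sum_{y\in\Z^k}\big|\PP_n(X=y)-\Pi_n^{-1}\cN_\Gamma(y^*)\big|=O\big(n^{-1/2}(\log n)^{3k+10}\big).
\]
\end{theorem}

For $W_n$, Theorems~\ref{thm:rsk} and~\ref{thm:l1} immediately give sharp anti-concentration and a Berry--Esseen bound.

\begin{corollary}
We have $\max_w\PP_n(W_n=w)=(1+o(1))/(\sqrt{2\pi}\,\sigma n)$ and
\[
\sup_{z\in\R}\left|\PP_n\big(W_n\le\mu_n+z\sigma n\big)-\int_{-\infty}^z\cN(s)\,ds\right|=O\big(n^{-1/2}(\log n)^{13}\big).
\]
\end{corollary}

More structure is available when $P$ depends only on the content $b-a$. In that case $X_P$ is a combination of normalised characters of the symmetric group, and Fulman~\cite{Fulman05} obtained a Berry--Esseen bound for $P=b-a$. Such an $X_P$ is also a linear statistic of the determinantal process found by Borodin, Okounkov and Olshanski~\cite{BOO} and by Johansson~\cite{Joh}, so after Poissonisation its characteristic function is a Fredholm determinant. For general $P$ of degree $d$, however, $X_P$ has degree up to $d+1$ in the occupation variables of that process. In particular, $W_n$ is quadratic.

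Our proof uses Fourier inversion, with three ranges of frequencies. For small frequencies we approximate $X_P$ by a linear statistic, as Fulman~\cite{Fulman26} does for $W_n$, and prove a quantitative central limit theorem for the latter. For intermediate frequencies we expand in powers of the non-linear remainder and bound each term by cutting the line into blocks whose length depends on the frequency. A frequency-dependent choice of block size was used for triangle counts by Ara\'ujo and Mattos~\cite{AM}. For large frequencies we resample many short, well-separated pieces of the boundary of $\lambda$. Conditioning of this kind goes back to the local limit theorem of Dobrushin and Tirozzi~\cite{DT} for Gibbs fields.

Section~\ref{sec:main} states one estimate for each range and derives our theorems from them. Section~\ref{sec:tools} collects facts about the limit curve and the determinantal process. The three estimates are proved in Sections~\ref{sec:small}, \ref{sec:middle} and~\ref{sec:large}.

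\section{Proof of the main results and overview}\label{sec:main}

Fix an admissible family. Set $P_0=Q_0=1$, $d_0=0$, $d=\max_ld_l$ and $N=\sqrt n$, and assume that $N$ is large. Constants $c,C>0$ and implied constants may depend on the family and may change from line to line. A quantity is \emph{negligible} if it is $O_A(N^{-A})$ for every $A$, uniformly in the frequencies under consideration.

From now on, $\PP$ and $\E$ refer to the Poissonised Plancherel measure
\[
\PP(\lambda)=e^{-N^2}N^{2|\lambda|}\Big(\frac{\dim\lambda}{|\lambda|!}\Big)^2
\]
on all partitions. Under $\PP$, the size $X_{P_0}=|\lambda|$ is Poisson with mean $n=\mu_{P_0}$, and conditioning on $|\lambda|=n$ gives $\PP_n$. For $t=(t_0,\dots,t_k)\in\R^{k+1}$, let
\[
\Theta:=\sum_{l=0}^kt_lP_l,\qquad
\varphi(t):=\E\,e^{i(X_\Theta-\mu_\Theta)},\qquad
\xi_l:=t_lN^{d_l+1},\qquad
\tau:=\frac{|\xi|}N .
\]
Write $\|Q\|$ for the largest absolute value of a coefficient of a polynomial $Q$, and put $\|Q\|_N:=\|Q(Nu,Nv)\|$. Coefficient by coefficient, we have
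\begin{equation}\label{eq:leading}
N\Theta(Nu,Nv)=\sum_{l=0}^k\xi_lQ_l(u,v)+O(|\xi|/N).
\end{equation}
As $Q_0,\dots,Q_k$ are linearly independent, it follows that
\begin{equation}\label{eq:norm}
c\tau\le\|\Theta\|_N\le C\tau\qquad\text{for all }t\in\R^{k+1}.
\end{equation}
Define $\Gamma^+_{jl}:=\sum_{r\ge1}\beta_r(Q_j)\beta_r(Q_l)/r$ for $0\le j,l\le k$. Our three estimates are as follows.

\begin{theorem}\label{thm:small}
If $|\xi|\le(\log N)^2$, then $\varphi(t)=\exp(-\xi^{T}\Gamma^+\xi/2)+O\big((\log N)^8/N\big)$.
\end{theorem}

\begin{theorem}\label{thm:middle}
Fix $\delta\in(0,1)$. If $(\log N)^2\le|\xi|\le N^{1-\delta}$, then $\varphi(t)$ is negligible.
\end{theorem}

\begin{theorem}\label{thm:large}
There is $\delta=\delta(d)\in(0,1)$ such that $\varphi(t)$ is negligible for $t\in[-\pi,\pi]^{k+1}$ with $|\xi|\ge N^{1-\delta}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
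If $\beta_r(Q)=0$ for all $r\ge1$, then $Q\circ\gamma$ vanishes on $[-2,2]$, and so $Q=0$ by Lemma~\ref{lem:curve} below. Hence $\Gamma^+$ is positive definite. We have $\beta_1(1)=1$ and $\beta_r(1)=0$ for $r\ge2$. Thus $\Gamma^+_{00}=1$, and $\Gamma$ is the Schur complement of this entry. It follows that $\Gamma$ is positive definite and that $\cN_{\Gamma^+}(0,z)=(2\pi)^{-1/2}\cN_\Gamma(z)$.

Fourier inversion on $\Z^{k+1}$, followed by the change of variables $t\mapsto\xi$, gives
\[
N\Pi_n\cdot\PP(|\lambda|=n,\ X=y)=\frac1{(2\pi)^{k+1}}\int\varphi(t)e^{-i\xi\cdot(0,y^*)}\,d\xi .
\]
The integral is over the image of $[-\pi,\pi]^{k+1}$, whose volume is polynomial in $N$. By Theorems~\ref{thm:middle} and~\ref{thm:large}, the region $|\xi|>(\log N)^2$ makes a negligible contribution. The same is true in the inversion integral for $\cN_{\Gamma^+}$. The remaining ball has volume $O((\log N)^{2k+2})$, so Theorem~\ref{thm:small} yields
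\[
N\Pi_n\cdot\PP(|\lambda|=n,\ X=y)=(2\pi)^{-1/2}\cN_\Gamma(y^*)+O\big((\log N)^{2k+10}/N\big).
\]
It remains to divide by $N\cdot\PP(|\lambda|=n)=(2\pi)^{-1/2}(1+O(1/n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rsk}]
Apply Theorem~\ref{thm:joint} with $k=1$ and $P_1(a,b)=a$. For $0\le\theta\le\pi$ we have
\begin{equation}\label{eq:H}
H(2\cos\theta)=\frac2\pi(\sin\theta-\theta\cos\theta).
\end{equation}
Direct integration gives $\iint_\Lambda u\,du\,dv=128/(27\pi^2)$, so $\mu_{P_1}=\mu_n$. It also gives $\beta_2(Q_1)=-1/2$, $\beta_r(Q_1)=0$ for even $r\ge4$, and $\beta_r(Q_1)=64/(\pi^2r(r^2-4)^2)$ for odd $r$. Therefore
\[
\Gamma_{11}=\frac18+\frac{4096}{\pi^4}\sum_{r\ge3\text{ odd}}\frac1{r^3(r^2-4)^4}=\sigma^2,
\]
where the series is summed by partial fractions in~\cite[Lemma 8]{Fulman26}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
Let $\mathcal Y=\{y\in\Z^k:|y^*|\le\log n\}$ and $\eps_n=n^{-1/2}(\log n)^{3k+10}$. Since $|\mathcal Y|=O(\Pi_n(\log n)^k)$, Theorem~\ref{thm:joint} bounds the sum over $\mathcal Y$ by $O(\eps_n)$. The weights $\Pi_n^{-1}\cN_\Gamma(y^*)$ form a Riemann sum of mesh at most $1/n$, so they add up to $1+O(1/n)$ on $\mathcal Y$ and to $O(1/n)$ outside it. Consequently $\PP_n(X\notin\mathcal Y)=O(\eps_n)$, and the sum outside $\mathcal Y$ is also $O(\eps_n)$.
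\end{proof}

\subsection{Overview of the three estimates}
We encode $\lambda$ by the set of particles $S=\{\lambda_j-j:j\ge1\}$. The number of particles to the right of a point is very well concentrated. Expanding around the limit shape, we obtain
\[
X_\Theta-\mu_\Theta=L-\E L+R,
\]
where $L$ is a linear statistic of $S$ and $R$ has size $O(\tau(\log N)^2)$. In Theorem~\ref{thm:small} we can simply discard $R$.

In Theorem~\ref{thm:middle} the remainder is still small, but discarding it would cost too much after integration over $\xi$. We expand $e^{iR}$ to high order instead. Each resulting term is the characteristic function of a linear statistic whose test function has a bounded number of extra jumps. Between the jumps, every block of length about $1/\tau$ contributes a constant factor of decay, which gives $e^{-c|\xi|}$ in total.

Once $\tau$ is of order $1$, the remainder is no longer small. Here we use the fact that moving one particle by one step adds a box $p$ to $\lambda$ and changes the phase by $\Theta(p)$. Since the limit curve is not algebraic, $\Theta$ cannot stay close to $2\pi\Z$ at all boxes near it. We find polynomially many places where a move changes the phase appreciably, and show that the moves at these places are almost independent.

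\section{Toolbox}\label{sec:tools}

The function $H$ is convex and continuously differentiable on $\R$, and analytic on $(-2,2)$. For $|s|\ge2$ it equals $s_-:=\max(-s,0)$. Our first lemma is a quantitative form of the fact that $\gamma$ is not algebraic.

\begin{lemma}\label{lem:curve}
There are an integer $M\ge1$ and $c>0$, depending only on $d$, such that
\[
\max_{s\in I}|Q(\gamma(s))|\ge c|I|^M\|Q\|
\]
for every real polynomial $Q$ of degree at most $d$ and every closed interval $I\subseteq[-1,1]$.
\end{lemma}

\begin{proof}
Suppose that $Q\circ\gamma$ vanishes on a subinterval of $(-2,2)$, and let $\widetilde Q(u,s)=Q(u,u+s)$. By~\eqref{eq:H}, the entire function $\widetilde Q\big(\frac2\pi(\sin\theta-\theta\cos\theta),2\cos\theta\big)$ is identically zero. Shifting $\theta$ by multiples of $2\pi$ shows that $\widetilde Q(\cdot,2\cos\theta)$ has infinitely many roots whenever $\cos\theta\ne0$. Hence $Q=0$.

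Thus, for $\|Q\|=1$ and $s\in[-1,1]$, some derivative of $Q\circ\gamma$ is non-zero at $s$. By compactness, there are $M$ and $c$ such that some derivative of order between $0$ and $M$ always has absolute value at least $c$. On an interval of length $\eps\le1$, the Taylor polynomial of degree $M$ at an endpoint therefore has supremum norm at least $c'\eps^M$, while the remainder is $O(\eps^{M+1})$. Take a subinterval of $I$ whose length $\eps$ is a small constant multiple of $|I|$.
\end{proof}

We write $J_r(z)$ for the Bessel function and abbreviate $J_x:=J_x(2N)$. We need the following classical facts (see~\cite{Watson}). The generating function is $\sum_rJ_r(z)e^{ir\theta}=e^{iz\sin\theta}$. By Parseval's identity, the vectors $e_a:=(J_{x+a})_{x\in\Z}$, for $a\in\Z$, form an orthonormal basis of $\ell^2(\Z)$, and
\begin{equation}\label{eq:graf}
\sum_{x\in\Z}e^{i\omega x}J_{x+a}J_{x+b}=i^{b-a}e^{-i\omega(a+b)/2}J_{b-a}\big(4N\sin(\omega/2)\big).
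\end{equation}
Both $J_0(z)$ and $J_0'(z)$ are $O((1+|z|)^{-1/2})$. Finally, uniformly for integers $x=2N\cos\theta$ with $|x|\le1.9N$ and $\theta\in(0,\pi)$, stationary phase gives
\[
J_x=(\pi N\sin\theta)^{-1/2}\cos\big(2N\sin\theta-x\theta-\pi/4\big)+O(N^{-3/2}).
\]
The phase decreases by $\theta+O(1/N)$ when $x$ increases by $1$. Hence, for $|x|\le3N/2$,
\begin{equation}\label{eq:debye}
J_x^2\le\frac CN\qquad\text{and}\qquad J_{x+1}^2-J_xJ_{x+2}=\frac{\sin\theta}{\pi N}+O(N^{-2})\ge\frac cN .
\end{equation}

The next result is Theorem 2 and Proposition 2.9 of Borodin, Okounkov and Olshanski~\cite{BOO}; see also Johansson~\cite{Joh}.

\begin{theorem}\label{thm:boo}
Let $S=\{\lambda_j-j:j\ge1\}$. For every finite $T\subseteq\Z$ we have $\PP(T\subseteq S)=\det(K(x,y))_{x,y\in T}$, where
\[
K(x,y)=\sum_{a\ge1}J_{x+a}J_{y+a}
\qquad\text{and}\qquad
(x-y)K(x,y)=N(J_xJ_{y+1}-J_{x+1}J_y).
\]
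\end{theorem}

Thus $K$ is the orthogonal projection onto the closed span of $\{e_a:a\ge1\}$. Put $\Kp=1-K$. We use three standard properties of determinantal processes (see~\cite[Appendix]{BOO} and~\cite[Theorem 7]{HKPV}). First, $\Z\setminus S$ is determinantal with kernel $\Kp$. Second, the \emph{height}
\[
h(x):=|S\cap[x,\infty)|
\]
is distributed as a sum of independent Bernoulli variables. Third, let $f:\Z\to\R$ have finite support, let $A$ be multiplication by $f$, and let $L_f:=\sum_{x\in S}f(x)$. Then $\E L_f=\tr(KA)$ and
\begin{equation}\label{eq:det}
\E\,e^{iL_f}=\det(Ke^{iA}K),
\end{equation}
where the Fredholm determinant is taken on the range of $K$.

The boxes of $\lambda$ on the diagonal $b-a=x$ are exactly
\begin{equation}\label{eq:diag}
(a,a+x)\qquad\text{with}\qquad x_-\le a<h(x).
\end{equation}
Set $g(x):=h(x)-NH(x/N)$ and $v(x):=\Var h(x)$. Let $\cE$ be the event that $\lambda$ has at most $3N$ rows and at most $3N$ columns. On $\cE$ we have $g(x)=0$ for $|x|>3N$. Estimates similar to those in the next lemma appear in~\cite{BS,Buf}; we prove the form that we need.

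\begin{lemma}\label{lem:rigid}
The following hold.
\begin{enumerate}[(a)]
\item $1/4\le K(x,x)\le3/4$ for $|x|\le1.1N$.
\item $\|g(x)\|_{L^p}\le C_p(1+v(x))^{1/2}$ for all $x\in\Z$ and $p\ge1$.
\item $\sum_xv(x)\le CN(\log N)^2$, and $v(x)\le C\log N$ for $|x|\le N$.
\item $\PP(\cE^c)\le e^{-cN}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ take the value $y\in\Z$ with probability $J_y^2$, and let $Z=2N\cos\theta$ with $\theta$ uniform in $[0,\pi]$. Both variables are symmetric. By~\eqref{eq:graf}, their characteristic functions are $J_0(4N\sin(\omega/2))$ and $J_0(2N\omega)$. In particular, $Y/N$ converges in distribution to $2\cos\theta$. Since $K(x,x)=\PP(Y>x)$, this proves (a).

Next, we have
\begin{equation}\label{eq:meang}
\E g(x)=\E(Y-x)_+-\E(Z-x)_+=\tfrac12\big(\E|Y-x|-\E|Z-x|\big).
\end{equation}
The identity $|y|=\frac1\pi\int_\R(1-\cos\omega y)\omega^{-2}\,d\omega$ gives
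\[
|\E g(x)|\le\int_0^\infty\frac{|J_0(4N\sin(\omega/2))-J_0(2N\omega)|}{\omega^2}\,d\omega
\le C+C\int_0^1\frac{\min(1,N\omega^3)}{(N\omega)^{1/2}\,\omega^2}\,d\omega\le C.
\]
Now (b) follows from Rosenthal's inequality for the Bernoulli sum $h(x)$.

For (c), let $m_r=r^2\sum_yK(y,y+r)^2$. Theorem~\ref{thm:boo} gives $\sum_{r\ge1}m_r\le4N^2$ and
\[
m_r\le4N^2\sum_yJ_y^4=\frac{2N^2}{\pi}\int_{-\pi}^\pi J_0\big(4N\sin(\omega/2)\big)^2\,d\omega\le CN\log N.
\]
As $K$ is a projection, $v(x)=\sum_{y<x\le z}K(y,z)^2$. Hence $\sum_xv(x)=\sum_{r\ge1}m_r/r$, and splitting this sum at $r=N$ gives the first bound. Now let $|x|\le N$. By~\eqref{eq:debye}, pairs with $z-y\le N/2$ satisfy $|K(y,z)|\le C/(z-y)$, so they contribute $O(\log N)$ to $v(x)$. The other pairs contribute at most $4N^{-2}\sum_rm_r=O(1)$.

Finally, by Schensted's theorem, $\lambda_1$ is distributed as the length of a longest increasing subsequence in a random permutation of Poisson length with mean $N^2$. The first moment bound gives $\PP(\lambda_1\ge j)\le N^{2j}/(j!)^2\le(eN/j)^{2j}$. The first column has the same distribution, and (d) follows.
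\end{proof}

\section{Stein's method in the regime $|\xi|\le(\log N)^2$}\label{sec:small}

In this section we prove Theorem~\ref{thm:small}. We begin with a decomposition of $X_\Theta$ that is valid for all $t$ and is used again in Section~\ref{sec:middle}.

\subsection{The linear part}
Fix a smooth function $\chi$ that equals $1$ on $[-4,4]$ and vanishes outside $[-5,5]$. Define
\[
F(s):=\chi(s)\int_0^sN\Theta(N\gamma(u))\,du,\qquad f(x):=F(x/N),\qquad L:=L_f .
\]
Since $H'$ is continuous, bounded and monotone, \eqref{eq:norm} shows that $F$, $F'$, $F''$ and the total variation of $F''$ are all $O(|\xi|)$. Consequently
\begin{equation}\label{eq:Fhat}
F(s)=\int_\R\widehat F(\kappa)e^{i\kappa s}\,d\kappa\qquad\text{with}\qquad|\widehat F(\kappa)|\le\frac{C|\xi|}{(1+|\kappa|)^3}.
\end{equation}
Write $\nabla f(x)=f(x)-f(x-1)$. Summation by parts gives $L=\sum_x\nabla f(x)h(x)$, and
\begin{equation}\label{eq:grad}
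\nabla f(x)=\Theta(N\gamma(x/N))+O(\tau/N)\qquad\text{for }|x|\le3N.
\end{equation}
We also set $z_\kappa:=4N\sin(\kappa/2N)$, so that $|z_\kappa|\le2|\kappa|$ and $|z_\kappa-2\kappa|\le|\kappa|^3/N^2$.

\begin{lemma}\label{lem:linear}
There are deterministic real polynomials $R_x$, of degree at most $d+1$ and with coefficients $O(\tau)$, such that $R:=\sum_{|x|\le3N}R_x(g(x))$ satisfies
\[
X_\Theta-\mu_\Theta=L-\E L+R\quad\text{on }\cE,
\qquad\text{and}\qquad
\|R\|_{L^p}\le C_p\,\tau(\log N)^2\quad\text{for all }p\ge1 .
\]
\end{lemma}

\begin{proof}
Let $G_x$ be the polynomial with $G_x(y+1)-G_x(y)=\Theta(y,y+x)$ and $G_x(x_-)=0$. By~\eqref{eq:diag}, on $\cE$ we have $X_\Theta=\sum_{|x|\le3N}G_x(h(x))$. For $|x|,|y|\le3N$, the midpoint form of the Euler--Maclaurin formula and~\eqref{eq:norm} give
\begin{equation}\label{eq:G}
G_x'(y)=\Theta\big(y-\tfrac12,y+x-\tfrac12\big)+O(\tau/N^2),
\qquad
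G_x^{(r)}(y)=O(\tau N^{1-r})\quad(r\ge2).
\end{equation}
Expanding at $NH(x/N)$ and using~\eqref{eq:grad}, we obtain
\[
G_x(h(x))=G_x(NH(x/N))+\nabla f(x)g(x)+R_x^0(g(x)).
\]
Here $R^0_x$ has no constant term, its linear coefficient is $O(\tau/N)$, and its coefficient of degree $r\ge2$ is $O(\tau N^{1-r})$. Lemma~\ref{lem:rigid}(b) and the crude bound $v(x)\le CN^2$ give $\|R_x^0(g(x))\|_{L^p}\le C_p(1+v(x))\tau/N$. By Lemma~\ref{lem:rigid}(c), these bounds add up to at most $C_p\tau(\log N)^2$.

On $\cE$ we have $\sum_{|x|\le3N}\nabla f(x)g(x)=L-\E L+\sum_{x\in\Z}\nabla f(x)\E g(x)$. It is therefore enough to show that
\begin{equation}\label{eq:two}
\sum_{|x|\le3N}G_x(NH(x/N))=\mu_\Theta+O(\tau)
\qquad\text{and}\qquad
\sum_{x\in\Z}\nabla f(x)\E g(x)=O(\tau\log N),
\end{equation}
since the two errors can then be shared equally among the constant terms of the $R_x$.

For the first estimate, define $\Psi(x)=\int_{x_-}^{NH(x/N)}\Theta(u-\frac12,u+x-\frac12)\,du$ for real $x$. By~\eqref{eq:G}, we have $G_x(NH(x/N))=\Psi(x)+O(\tau/N)$. The function $\Psi$ is Lipschitz and supported in $[-2N,2N]$, and $\Psi'$ has total variation $O(\tau)$. The trapezoidal rule gives $\sum_x\Psi(x)=\int\Psi+O(\tau)=\mu_\Theta+O(\tau)$.

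By~\eqref{eq:meang}, the second sum in~\eqref{eq:two} equals $\E\Phi(Y)-\E\Phi(Z)$, where
\[
\Phi(y):=\sum_x\nabla f(x)(y-x)_+=\int_{-\infty}^yf(\lfloor u\rfloor)\,du=\int_{-\infty}^{y-1/2}f(u)\,du+O(\tau).
\]
The last step is the midpoint rule, using $f'=O(\tau)$ and $f''=O(\tau/N)$ on a support of length $O(N)$. By~\eqref{eq:Fhat}, we conclude that
\begin{align*}
|\E\Phi(Y)-\E\Phi(Z)|&\le C\tau+N\int_\R|\widehat F(\kappa)|\,\frac{|J_0(z_\kappa)-J_0(2\kappa)|}{|\kappa|}\,d\kappa\\
&\le C\tau+CN|\xi|\int_0^\infty\frac{\min(1,\kappa^3/N^2)}{\kappa(1+\kappa)^3}\,d\kappa\le C\tau\log N.\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem:sharp}
Take $\Theta(a,b)=a/n$, so that $\tau=1/N$, and let $W^*=X_\Theta-\mu_\Theta$. Lemmas~\ref{lem:rigid} and~\ref{lem:linear} give $\|W^*1_{\cE}\|_{L^p}\le C_p\log N$ for every $p$. Conditioning on $|\lambda|=n$ multiplies probabilities by $O(N)$, and then $W^*=(W_n-\mu_n)/n=O(n)$. So, for fixed $\eps\in(0,1/4)$, the values with $|W^*|>n^\eps$ contribute negligibly to $\E_nW^*$. An error $O(n^{-1/2-3\eps})$ in Theorem~\ref{thm:rsk} would thus give $\E_nW^*=O(n^{-1/2-\eps})$, contradicting~\eqref{eq:sch}.
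\end{remark}

\subsection{A differential equation for the determinant}
We estimate~\eqref{eq:det} by showing that it nearly solves the differential equation of the Gaussian characteristic function. This is Tikhomirov's form~\cite{Tik} of Stein's method. Below, $\|\cdot\|_\op$ and $\|\cdot\|_\HS$ are the operator and Hilbert--Schmidt norms.

\begin{lemma}\label{lem:stein}
Let $A$ be a self-adjoint operator of finite rank, and let $B$ be a bounded operator with $KB\Kp=KA\Kp$ and $\Kp BK=0$. Put
\[
V=\|KA\Kp\|_\HS^2,\qquad D=[A,B],\qquad\eta=\|D\|_\op+\|[K,D]\|_\HS.
\]
Then $\big|e^{-i\tr(KA)}\det(Ke^{iA}K)-e^{-V/2}\big|\le C\eta(1+V)$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$, let $U=U_s=e^{isA}$, let $T=KUK$ act on the range of $K$, and let $\psi(s)=\det T$. Then $T-1$ has finite rank and $|\psi|\le1$. As $\psi$ is analytic and $\psi(0)=1$, the operator $T$ is invertible for all but finitely many $s$. For such $s$,
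\[
\psi'=i\psi\tr(T^{-1}KAUK)=i\psi\tr(KA)+i\psi\tr(T^{-1}KA\Kp UK).
\]
Let $E=B-UBU^*$, which has finite rank. The assumptions on $B$ and the identity $BU=UB+EU$ give
\[
KA\Kp UK=KBUK-KBK\cdot T=[T,KBK]+KEK\cdot T+KE\Kp UK.
\]
We have $\tr(T^{-1}[T,KBK])=\tr(T^{-1}[T-1,KBK])=0$ by cyclicity of the trace. Therefore
\begin{equation}\label{eq:ode}
\psi'=i\psi\tr(KA)+i\psi\tr(KE)+i\psi\tr\big(KE\Kp\cdot\Kp UKT^{-1}\big).
\end{equation}
Let $\sigma_j\in(0,1]$ be the singular values of $T$. Since $(\Kp UK)^*(\Kp UK)=1-T^*T$ on the range of $K$,
\[
|\psi|^2\,\|\Kp UKT^{-1}\|_\HS^2=\sum_j(1-\sigma_j^2)\prod_{l\ne j}\sigma_l^2\le1.
\]
Thus the last term of~\eqref{eq:ode} is at most $\|[K,E]\|_\HS$ in absolute value.

Now $E=-i\int_0^sU_uDU_u^*\,du$, and $\|[K,U_u]\|_\HS\le\|[K,A]\|_\HS=\sqrt{2V}$ for $0\le u\le1$. Hence $\|[K,E]\|_\HS\le\eta(1+2\sqrt{2V})$. To compute $\tr(KE)$, write
\[
\tr(KU_uDU_u^*)=\tr(KD)+\tr(\Delta D),\qquad\text{where }\Delta=U_u^*KU_u-K.
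\]
Decomposing into blocks with respect to $K$ and $\Kp$, we find that
\[
\tr(KD)=\tr(KA\Kp BK)-\tr(KB\Kp AK)=-V.
\]
The diagonal blocks of $\Delta$ are $-KU_u^*\Kp U_uK$ and $\Kp U_u^*KU_u\Kp$. Their trace norms add up to $\|[K,U_u]\|_\HS^2\le2V$. The off-diagonal blocks of $\Delta$ pair only with those of $D$, and $\|\Delta\|_\HS\le\sqrt{2V}$. So $|\tr(\Delta D)|\le\eta(2V+\sqrt{2V})$, and $\tr(KE)=isV+O(\eta(1+V))$.

Putting $\psi_0(s)=e^{-is\tr(KA)}\psi(s)$, we have shown that $\psi_0'=-sV\psi_0+O(\eta(1+V))$. Multiply by $e^{(s^2-1)V/2}$ and integrate over $[0,1]$.
\end{proof}

\subsection{Choosing the operator $B$}
In the basis $(e_a)$, multiplication by $f$ is close to a Toeplitz matrix. Breuer and Duits~\cite{BD} used this type of structure to prove central limit theorems for biorthogonal ensembles. Here it implies that $A$ nearly commutes with its own triangular part.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
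Let $A$ be multiplication by $f$. By~\eqref{eq:graf} and~\eqref{eq:Fhat}, its matrix in the basis $(e_a)$ is
\[
A_{ab}=\alpha_{b-a}\Big(\frac{a+b}2\Big),\qquad\text{where}\quad\alpha_r(y)=i^r\int_\R\widehat F(\kappa)e^{-i\kappa y/N}J_r(z_\kappa)\,d\kappa .
\]
We have $\alpha_{-r}=\alpha_r$, $|\alpha_r|\le u_r$ and $|\alpha_r'|\le w_r$, where
\[
u_r=\int_\R|\widehat F(\kappa)J_r(z_\kappa)|\,d\kappa
\qquad\text{and}\qquad
w_r=\frac1N\int_\R|\kappa\widehat F(\kappa)J_r(z_\kappa)|\,d\kappa .
\]
Write $\br z=1+|z|$. Parseval's identity for $e^{iz\sin\theta}$ and its second derivative, together with H\"older's inequality, gives $\sum_r\br r^{2s}J_r(z)^2\le C\br z^{2s}$ for $0\le s\le2$. The Cauchy--Schwarz inequality with weights $1+r^2/\br z^2$ then gives $\sum_r\br r^s|J_r(z)|\le C\br z^{s+1/2}$ for $s\in\{0,1\}$. Since $\int|\widehat F(\kappa)|\br\kappa^{3/2}\,d\kappa\le C|\xi|$, Minkowski's inequality yields
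\begin{equation}\label{eq:uw}
\|\br ru_r\|_{\ell^1}+\|\br r^{3/2}u_r\|_{\ell^2}\le C|\xi|,
\qquad
\|w_r\|_{\ell^1}+\|\br r^{1/2}w_r\|_{\ell^2}\le C|\xi|/N.
\end{equation}

Set $B_{ab}=A_{ab}$ for $a>b$ and $B_{ab}=0$ otherwise. Then $B$ is bounded by~\eqref{eq:uw}, and it satisfies the assumptions of Lemma~\ref{lem:stein}. The entry of $D=[A,B]$ in position $(a,a+r)$ is
\[
\sum_{\substack{j+l=r\\ l<0}}\Big(\alpha_j\big(a+\tfrac j2\big)\,\alpha_l\big(a+j+\tfrac l2\big)-\alpha_j\big(a+l+\tfrac j2\big)\,\alpha_l\big(a+\tfrac l2\big)\Big),
\]
and its absolute value is at most $D_r:=2\sum_{j+l=r}|j|u_jw_l$. Hence $\|D\|_\op\le\sum_rD_r$ and $\|[K,D]\|_\HS^2\le\sum_r|r|D_r^2$. By~\eqref{eq:uw}, Young's convolution inequality and the bound $|j+l|^{1/2}\le|j|^{1/2}+|l|^{1/2}$, we obtain $\eta\le C|\xi|^2/N$.

It remains to evaluate $V=\sum_{a\ge1,\,b\le0}A_{ab}^2$. Let
\[
c_r:=\frac1\pi\int_0^\pi F(2\cos\theta)\cos r\theta\,d\theta=i^r\int_\R\widehat F(\kappa)J_r(2\kappa)\,d\kappa,
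\qquad\eps_r:=|\alpha_r(0)-c_r|.
\]
As in~\eqref{eq:uw}, we have $\|\br r^{3/2}c_r\|_{\ell^2}\le C|\xi|$. Parseval's identity gives
\[
\|J_r(z_\kappa)-J_r(2\kappa)\|_{\ell^2}\le\min(2,|z_\kappa-2\kappa|)\le C|\kappa|^{3/2}/N,
\]
and so $\|\eps_r\|_{\ell^2}\le C|\xi|/N$. For each $r\ge1$ there are $r$ pairs $a\ge1$, $b\le0$ with $a-b=r$. Each of them has $|a+b|\le r$, and hence $|A_{ab}-c_r|\le rw_r+\eps_r$. By the Cauchy--Schwarz inequality,
\[
\Big|V-\sum_{r\ge1}rc_r^2\Big|\le\sum_{r\ge1}r(rw_r+\eps_r)(u_r+|c_r|)\le\frac{C|\xi|^2}N .
\]
Integration by parts shows that $rc_r=\beta_r(Q)$ for $Q(u,v)=N\Theta(Nu,Nv)$. Bessel's inequality gives $\sum_r\beta_r(Q')^2\le C\|Q'\|^2$ for every $Q'$ of degree at most $d$, so~\eqref{eq:leading} implies $V=\xi^T\Gamma^+\xi+O(|\xi|^2/N)$. Lemma~\ref{lem:stein} and~\eqref{eq:det} now give
\[
\E\,e^{i(L-\E L)}=e^{-\xi^T\Gamma^+\xi/2}+O\big((1+|\xi|)^4/N\big).
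\]
By Lemma~\ref{lem:linear}, the left-hand side differs from $\varphi(t)$ by at most $\E|R|+2\PP(\cE^c)=O((\log N)^4/N)$.
\end{proof}

\section{Blocks of variable length in the regime $(\log N)^2\le|\xi|\le N^{1-\delta}$}\label{sec:middle}

In this section we prove Theorem~\ref{thm:middle}. The main step is a bound on the characteristic function of $L$ that survives the addition of a few arbitrary jumps to $f$.

\begin{lemma}\label{lem:jumps}
Fix $\delta\in(0,1)$ and an integer $r\ge0$, and suppose that $(\log N)^2\le|\xi|\le N^{1-\delta}$. Let $\tilde f:\Z\to\R$ have finite support, and suppose that $\nabla\tilde f=\nabla f$ at all but at most $r$ integers of $[-N,N]$. Then $|\E\,e^{iL_{\tilde f}}|\le e^{-c|\xi|}$, where $c>0$ may depend on $r$.
\end{lemma}

\begin{proof}
Let $U$ be multiplication by $e^{i\tilde f}$, and let $\sigma_j$ be the singular values of $KUK$ on the range of $K$. By~\eqref{eq:det},
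\[
|\E\,e^{iL_{\tilde f}}|^2=\prod_j\sigma_j^2\le\exp\Big(-\sum_j(1-\sigma_j^2)\Big)=\exp\big(-\|\Kp UK\|_\HS^2\big).
\]
The matrices $\Kp UK$ and $KU\Kp$ are transposes of each other. Therefore
\begin{equation}\label{eq:comm}
2\|\Kp UK\|_\HS^2=\|[K,U]\|_\HS^2=\sum_{x,y}K(x,y)^2\,\big|e^{i\tilde f(x)}-e^{i\tilde f(y)}\big|^2,
\end{equation}
and it suffices to show that this sum is at least $c|\xi|$.

On $[-1,1]$, the function $s\mapsto\Theta(N\gamma(s))$ is $C\tau$-Lipschitz. By Lemma~\ref{lem:curve} and~\eqref{eq:norm}, its absolute value is at least $c\tau$ somewhere. Using~\eqref{eq:grad} and avoiding the $r$ exceptional points, we find an interval $I\subseteq[-N,N]$ of length at least $cN$ on which $\nabla\tilde f$ has constant sign and $c\tau\le|\nabla\tilde f|\le C_1\tau$.

Let $\ell$ be the largest even integer with $C_1\tau\ell\le\pi$. Since $N^\delta\le1/\tau\le N/(\log N)^2$, we have $\tau\ell\ge c$, and $I$ contains at least $cN\tau=c|\xi|$ disjoint blocks of $\ell$ consecutive integers. Let $B$ be one of them. For $x,y\in B$ we have $|e^{i\tilde f(x)}-e^{i\tilde f(y)}|\ge c\tau|x-y|$. Write $\mathbf j_x$ for the column vector $(J_x,J_{x+1})^T$. By Theorem~\ref{thm:boo} and the Cauchy--Binet formula, the pairs in $B$ contribute at least
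\[
c\tau^2N^2\sum_{\substack{x,y\in B\\ x<y}}\det(\mathbf j_x,\mathbf j_y)^2=c\tau^2N^2\det\Big(\sum_{x\in B}\mathbf j_x\mathbf j_x^T\Big)
\]
to~\eqref{eq:comm}. The function $\sqrt{\det}$ is superadditive on positive semidefinite $2\times2$ matrices. Split $B$ into $\ell/2$ pairs $\{x,x+1\}$. By~\eqref{eq:debye}, each pair has $|\det(\mathbf j_x,\mathbf j_{x+1})|\ge c/N$, so the last determinant is at least $(c\ell/N)^2$. Each block thus contributes at least $c\tau^2\ell^2\ge c$, and we sum over the blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
Fix a positive integer $r_0$. By Lemma~\ref{lem:linear}, Lemma~\ref{lem:rigid}(d) and Taylor's theorem,
\begin{equation}\label{eq:taylor}
|\varphi(t)|\le\sum_{r<r_0}\big|\E(1_{\cE}\,e^{iL}R^r)\big|+C_{r_0}\big(N^{-\delta}(\log N)^2\big)^{r_0}.
\end{equation}
For $|x|\le3N$, let $\tilde h(x)=|S\cap[x,3N]|$, and let $\widetilde R$ be obtained from $R$ by replacing each $h(x)$ with $\tilde h(x)$. Then $\widetilde R=R$ on $\cE$, and $|\widetilde R|\le N^C$ everywhere. Hence $\E(1_\cE e^{iL}R^r)$ and $\E(e^{iL}\widetilde R^r)$ differ by a negligible amount.

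Each $\tilde h(x)$ lies in $\{0,\dots,q-1\}$, where $q=\lceil7N\rceil$. Expanding each summand of $\widetilde R$ in the characters of $\Z/q\Z$, we write $\widetilde R$ as a linear combination of $O(N^2)$ variables $e^{i\omega\tilde h(x)}$, with real $\omega$ and with coefficients of size at most $N^C$. Since $\tilde h(x)$ is the linear statistic of $1_{[x,3N]}$, the variable $e^{iL}\widetilde R^r$ is a linear combination of variables $e^{iL_{\tilde f}}$ with
\[
\tilde f=f+\sum_{j=1}^r\omega_j1_{[x_j,3N]},
\]
and the absolute values of the coefficients add up to at most $N^{Cr}$. Lemma~\ref{lem:jumps} gives $|\E(e^{iL}\widetilde R^r)|\le N^{Cr}e^{-c(\log N)^2}$, which is negligible. As $r_0$ in~\eqref{eq:taylor} was arbitrary, the theorem follows.
\end{proof}

\section{The effect of a single box in the regime $|\xi|\ge N^{1-\delta}$}\label{sec:large}

In this section we prove Theorem~\ref{thm:large}. With $M$ as in Lemma~\ref{lem:curve}, set
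\[
\nu:=\frac1{8M},\qquad\delta:=\frac{\nu}{4(d+1)},\qquad m:=\lfloor N^\nu\rfloor .
\]
Throughout, $t\in[-\pi,\pi]^{k+1}$ and $\tau\ge N^{-\delta}$. For $y\in2\pi\Z$ we have $|t_0-y|\ge|t_0|$, so~\eqref{eq:norm} applied to $(t_0-y,t_1,\dots,t_k)$ gives
\begin{equation}\label{eq:shift}
\|\Theta-y\|_N\ge c\tau\qquad\text{for all }y\in2\pi\Z.
\end{equation}

\subsection{On the phases near the limit curve}
For $p\in\Z^2$, let
\[
\rho(p):=\max_{0\le a,b\le d}\operatorname{dist}\big(\Theta(p+(a,b)),2\pi\Z\big).
\]
Newton's interpolation formula writes $\Theta(p+(a,b))$ as a linear combination of the products $\binom ar\binom bs$ with $r+s\le d$. The coefficients are the finite differences of $\Theta$ at $p$, which are bounded integer combinations of the values of $\Theta$ on $p+\{0,\dots,d\}^2$. It follows that
\begin{equation}\label{eq:newton}
\rho(p')\le C(1+|p-p'|)^d\rho(p)\qquad\text{for all }p,p'\in\Z^2.
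\end{equation}
For $x\in\Z$, let $p_x:=(\lfloor NH(x/N)\rfloor,\lfloor NH(x/N)\rfloor+x)$. This point is within a bounded distance of both $N\gamma(x/N)$ and $p_{x+1}$.

\begin{lemma}\label{lem:points}
There are integers $x_1,\dots,x_m\in[-N,N]$, at pairwise distances at least $N^{1/2}$, such that $\rho(p_{x_j})\ge cN^{-\delta}$ for every $j$.
\end{lemma}

\begin{proof}
Suppose first that $\tau\le N^{1/4}$. By Lemma~\ref{lem:curve} and~\eqref{eq:shift}, for each $y\in2\pi\Z$ the continuous function $s\mapsto\Theta(N\gamma(s))$ differs from $y$ by at least $cN^{-\delta}$ somewhere on $[-1,1]$. By connectedness, it is at distance at least $cN^{-\delta}$ from $2\pi\Z$ at some point. This function is $CN^{1/4}$-Lipschitz, and its value at $x/N$ is $\Theta(p_x)+O(N^{-3/4})$. Hence $\rho(p_x)\ge cN^{-\delta}$ on a subinterval of $[-N,N]$ of length $cN^{3/4-\delta}$. This is enough, as $mN^{1/2}\le N^{5/8}$ and $\delta<1/8$.

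Now suppose that $\tau>N^{1/4}$. We claim that, for a small constant $c_0$, every interval $I\subseteq[-N,N]$ of length $N^{1-\nu}$ contains an integer $x$ with $\rho(p_x)>c_0$. The lemma follows by applying the claim to $m$ such intervals separated by gaps of the same length.

Assume that the claim fails for $I$, and let $x_0$ be the first integer of $I$. The finite differences of $\Theta$ at $p_{x_0}$ are within $Cc_0$ of $2\pi\Z$. By Newton's formula, we can subtract from $\Theta$ a polynomial of degree at most $d$ with values in $2\pi\Z$ on $\Z^2$, so as to obtain a polynomial $\Theta'$ whose finite differences at $p_{x_0}$ are all at most $Cc_0$ in absolute value. Let
\[
\rho'(p):=\max_{0\le a,b\le d}|\Theta'(p+(a,b))|.
\]
Then $\rho'(p_{x_0})\le Cc_0$ and, again by Newton's formula, $\rho'(p_{x+1})\le C\rho'(p_x)$. Moreover, $\rho'(p)=\rho(p)$ whenever $\rho'(p)\le\pi$. If $Cc_0\le\pi$, induction on $x$ therefore gives $\rho'(p_x)\le c_0$ for all integers $x\in I$. By Lemma~\ref{lem:curve},
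\[
cN^{-\nu M}\|\Theta'\|_N\le\max_{s\in I/N}|\Theta'(N\gamma(s))|\le c_0+C\|\Theta'\|_N/N,
\]
and so $\|\Theta'\|_N\le CN^{1/8}$. In particular, all non-constant coefficients of $\Theta'$ are $O(N^{-7/8})$.

By condition (ii), the polynomials $P_0,\dots,P_k$ span a primitive sublattice of the lattice of integer-valued polynomials of degree at most $d$. They therefore extend to a basis of that lattice, which we fix independently of $N$. In this basis, $\Theta$ has coordinates $(t_0,\dots,t_k,0,\dots,0)$, all in $[-\pi,\pi]$. The coordinates of $\Theta'$ are congruent to these modulo $2\pi$, and all except that of $P_0=1$ are $O(N^{-7/8})$. So the two coordinate vectors agree except at $P_0$, that is, $\Theta'=\Theta-y$ for some $y\in2\pi\Z$. Now~\eqref{eq:shift} gives $\|\Theta'\|_N\ge cN^{1/4}$, a contradiction.
\end{proof}

\subsection{Resampling short blocks}
Choose a constant integer $q$ so large that $\ell:=(d+1)(q+1)$ satisfies $\ell(3/4)^q\le e^{-24}$. With $x_1,\dots,x_m$ as in Lemma~\ref{lem:points}, define
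\[
B_j:=\{x_j,\dots,x_j+\ell-1\},\qquad S_j:=S\cap B_j,\qquad s_j:=|S_j|.
\]
Let $\cF$ be the $\sigma$-algebra generated by $S\setminus\bigcup_jB_j$ and $s_1,\dots,s_m$. Given $\cF$, every choice of subsets $S_j\subseteq B_j$ of sizes $s_j$ corresponds to a partition. The next lemma shows that these subsets are almost independent.

\begin{lemma}\label{lem:product}
Given $\cF$, the law of $(S_1,\dots,S_m)$ has a density proportional to $e^{\Xi}$ with respect to a product probability measure $\pi=\pi_1\otimes\dots\otimes\pi_m$, where the following hold.
\begin{enumerate}[(a)]
\item $\Xi=\sum_{j<l}\Xi_{jl}(S_j,S_l)$, with $\sum_{j<l}\max|\Xi_{jl}|\le N^{-1/2}$.
\item For each $j$ there is an $\cF$-measurable real number $\zeta_j$ such that $\pi_j(S_j)$ is proportional to $\exp\big(\zeta_j\sum_{x\in S_j}x+O(1)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\ge3N$ be the least integer such that all sites below $-r$ are occupied. It is determined by $\cF$, and every partition under consideration has at most $r$ rows. With $y_a=\lambda_a-a$, the Frobenius formula states that
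\[
\frac{\dim\lambda}{|\lambda|!}=\frac{\prod_{1\le a<b\le r}(y_a-y_b)}{\prod_{a=1}^r(y_a+r)!}.
\]
Hence $\PP(\lambda)$ is proportional to $\prod_{a<b}(y_a-y_b)^2\prod_aN^{2y_a}/((y_a+r)!)^2$. For $x\in B_j$ and $y\in B_l$ with $j\ne l$, we have
\[
\frac{(x-y)(x_j-x_l)}{(x-x_l)(x_j-y)}=1+\frac{(x-x_j)(y-x_l)}{(x-x_l)(x_j-y)}=1+O(1/N).
\]
Let $\Xi_{jl}$ be twice the sum of the logarithms of these ratios over $x\in S_j$ and $y\in S_l$. Then (a) holds, because $m^2\le N^{1/4}$. After removing $e^{\Xi}$ and the factors determined by $\cF$, the weight becomes the product over $j$ of
\[
\prod_{\substack{x,x'\in S_j\\ x<x'}}(x-x')^2\prod_{x\in S_j}w_j(x),
\qquad\text{where}\quad
w_j(x)=\frac{N^{2x}}{((x+r)!)^2}\prod_y(x-y)^2\prod_{l\ne j}(x-x_l)^{2s_l}
\]
and $y$ runs over the particles in $[-r,\infty)$ outside all blocks. This defines $\pi_j$.

If $x-1,x+1\in B_j$, then every such $y$ has $|x-y|\ge2$ and contributes $2\log(1-(x-y)^{-2})$ to the second difference of $\log w_j$ at $x$. These contributions add up to $O(1)$, as do those of the other factors. So $\log w_j$ is within $O(1)$ of an affine function on $B_j$, and we let $\zeta_j$ be the slope of that function. The product over pairs in $S_j$ lies between $1$ and $C$, and (b) follows.
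\end{proof}

A \emph{run} is a set of $q$ consecutive sites that are all occupied or all empty. By Lemma~\ref{lem:product}(b), there is a constant $\zeta_*$ with the following property. If $|\zeta_j|>\zeta_*$, then with $\pi_j$-probability at least $3/4$ the particles of $B_j$ are packed against one end of the block. We call $B_j$ \emph{good} if
\[
d+1\le s_j\le\ell-d-1\qquad\text{and}\qquad|\zeta_j|\le\zeta_* .
\]
Being good is determined by $\cF$. In a good block, every subset of size $s_j$ has $\pi_j$-probability at least $c$.

\begin{lemma}\label{lem:good}
With probability at least $1-3e^{-m}$, at least $m/2$ blocks are good.
\end{lemma}

\begin{proof}
Let $T\subseteq\bigcup_jB_j$. By Hadamard's inequality and Lemma~\ref{lem:rigid}(a), each of the events $T\subseteq S$ and $T\cap S=\emptyset$ has probability at most $(3/4)^{|T|}$. If at least $m/4$ blocks contain a run, then at least $m/8$ contain runs of the same type. This has probability at most
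\[
2\cdot2^m\big(\ell(3/4)^q\big)^{m/8}\le e^{-m}.
\]

A block with at most $d$ particles, or at most $d$ empty sites, always contains a run. So does a block whose particles are packed against one end. Hence a block that is not good contains a run with $\pi_j$-probability at least $3/4$. Suppose that at least $m/2$ blocks are not good. By Markov's inequality, with $\pi$-probability at least $1/2$, at least half of them contain a run. By Lemma~\ref{lem:product}(a), the conditional probability of this event given $\cF$ is at least $1/3$. Comparing with the previous bound proves the lemma.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The heights $h(x_j)$ are determined by $\cF$. By Lemma~\ref{lem:rigid}(b) and (c), Markov's inequality and Lemma~\ref{lem:good}, outside an $\cF$-measurable event of negligible probability we have $|g(x_j)|\le N^\delta$ for all $j$, and at least $m/2$ blocks are good. Fix such an outcome of $\cF$. It is enough to show that $\E(e^{iX_\Theta}\mid\cF)$ is negligible, uniformly in the outcome.

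Rearranging the particles of $B_j$ changes $h(x)$ only for $x\in B_j$. By~\eqref{eq:diag}, we may therefore write $X_\Theta=\Phi_0+\sum_j\Phi_j(S_j)$, where the number $\Phi_0$ and the functions $\Phi_j$ are determined by $\cF$.

Let $B_j$ be good and let $0\le a,b\le d$. As $B_j$ has at least $d+1$ particles and $d+1$ empty sites, there is an arrangement with a particle at some $x-1\in B_j$, an empty site at $x\in B_j$, exactly $a$ particles of $B_j$ to the right of $x$, and exactly $b$ empty sites of $B_j$ to the left of $x$. Counting sites gives $x=x_j+s_j-a+b$ and $h(x)=h(x_j)-s_j+a$. Moving the particle from $x-1$ to $x$ adds to $\lambda$ the box
\[
(h(x),h(x)+x)=p_j'+(a,b),\qquad\text{where }p_j':=\big(h(x_j)-s_j,\ h(x_j)+x_j\big).
\]
So there are two arrangements whose values of $\Phi_j$ differ by a number at distance $\rho(p'_j)$ from $2\pi\Z$. Since $|p_j'-p_{x_j}|\le CN^\delta$, Lemma~\ref{lem:points} and~\eqref{eq:newton} give $\rho(p_j')\ge cN^{-(d+1)\delta}=cN^{-\nu/4}$. Both arrangements have $\pi_j$-probability at least $c$, and therefore
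\begin{equation}\label{eq:oneblock}
\big|\E_{\pi_j}e^{i\Phi_j}\big|^2=1-\sum_{T,T'}\pi_j(T)\pi_j(T')\big(1-\cos(\Phi_j(T)-\Phi_j(T'))\big)\le1-cN^{-\nu/2}.
\end{equation}

Fix a positive integer $r_0$. By Lemma~\ref{lem:product} and Taylor's theorem,
\[
\big|\E(e^{iX_\Theta}\mid\cF)\big|=\frac{\big|\E_\pi\big(e^\Xi\prod_je^{i\Phi_j}\big)\big|}{\E_\pi e^\Xi}
\le2\sum_{r<r_0}\Big|\E_\pi\Big(\Xi^r\prod_{j=1}^me^{i\Phi_j}\Big)\Big|+CN^{-r_0/2}.
\]
Expand $\Xi^r$ into products of the $\Xi_{jl}$. Each product depends on at most $2r$ blocks, and the supremum norms of the products add up to at most $1$. For each product, at least $m/2-2r$ good blocks are not involved, and under $\pi$ they can be integrated out independently. By~\eqref{eq:oneblock}, the $r$th term is at most
\[
\exp\big(-c(m/2-2r)N^{-\nu/2}\big)\le\exp(-c'N^{\nu/2})
\]
for large $N$. As $r_0$ was arbitrary, the conditional expectation is negligible.
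\end{proof}

\end{document}
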